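\documentclass[11pt,leqno]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\tr}{tr}
\def\xR{\mathbf{R}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\numberwithin{equation}{section}

\title[Deep water waves without decay]{Hadamard well-posedness of deep water waves with vorticity and no decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible Euler equations with gravity and a free surface, in infinite depth and in any dimension. The data are bounded, but need not be small, periodic or decaying, and the vorticity may fill the whole fluid. For irrotational flows of finite depth, data of this kind were treated by Alazard--Burq--Zuily. Under the Taylor sign condition we prove local existence and uniqueness in uniformly local Sobolev spaces, with no loss of derivatives. The solution map is continuous in the strong topology at every datum whose high frequencies are uniformly small, and this restriction cannot be dropped. The result applies to quasi-periodic, almost periodic and bounded stationary random seas.
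\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the Cauchy problem for gravity waves on an infinitely deep ocean which is in motion everywhere. For localized or periodic data, and for bounded drops, the local theory is well understood. See Wu \cite{Wu1,Wu2}, Lannes \cite{Lannes} and Alazard--Burq--Zuily \cite{ABZ} for irrotational flows, and Lindblad \cite{Lindblad}, Coutand--Shkoller \cite{CS}, Zhang--Zhang \cite{ZZ}, Castro--Lannes \cite{CL}, Wang--Zhang--Zhao--Zheng \cite{WZZZ} and Ifrim--Pineau--Tataru--Taylor \cite{IPTT} for flows with vorticity. These settings already exclude two wave trains with incommensurable wavelengths.

The closest earlier result is due to Alazard--Burq--Zuily \cite{ABZul}, who solved the problem in the uniformly local Sobolev spaces of Kato \cite{Kato} for irrotational flows of bounded depth. For irrotational planar flows in infinite depth, Su \cite{Su} treated sums of periodic and localized data, and Wilkening--Zhao \cite{WZ} formulated the quasi-periodic problem and studied it numerically. The recent work \cite{IPT} on nonlocalized data addresses a different question, global existence for irrotational waves. To our knowledge, the problem for general bounded data in infinite depth has remained open. The difficulty is in the pressure. In finite depth, distant parts of the fluid interact exponentially weakly. In infinite depth, the Green integral defining the pressure of a bounded flow is in general not absolutely convergent. Without a free surface, this was overcome by Serfati \cite{Serfati}.

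We solve the problem in the sense of Hadamard. For localized data, continuity of the solution map in the strong topology was proved by Hunter--Ifrim--Tataru \cite{HIT} and Nguyen \cite{Nguyen} for irrotational waves, and in \cite{IPTT} for drops; see also \cite{ABITZ}. Without decay it can fail, and we give a natural condition under which it holds.

\subsection{The fluid domain}
Let $d\ge1$ and $n=d+1$. We write $X=(x,y)\in\xR^d\times\xR$, and $e_n$ is the upward unit vector. The fluid occupies
\[
\Omega(t)=\{(x,y): y<\eta(t,x)\},
\]
with boundary $\Sigma(t)$. Fix $L\ge 1$ and $\chi\in C^\infty(\xR)$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-L]$, and set
\[
\rho(x,z)=z+\chi(z)\eta(x),\qquad \Phi_\eta(x,z)=(x,\rho(x,z)).
\]
If $\inf\partial_z\rho>0$, then $\Phi_\eta$ is a diffeomorphism of $\xR^n$ which maps $\cD=\{z<0\}$ onto $\Omega$. For any given bounded $\eta$ this holds once $\chi'$ is chosen small, so the size of the waves is not restricted.

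\subsection{The equations}
Let $g>0$. The velocity $v$ and the pressure $P$ satisfy
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla P=-ge_n,\quad \cn v=0&&\text{in }\Omega(t),\\
&\partial_t\eta=v\cdot(-\nabla_x\eta,1),\quad P=0&&\text{on }\Sigma(t),\\
&P+gy=o(|X|)&&\text{as }|X|\to\infty.
\end{aligned}
\right.
\end{equation}
A condition at infinity is needed: for any function $l(t)$, the first two lines are solved by $\eta=l$, $v=l'e_n$, $P=(g+l'')(l-y)$. Taking the divergence gives
\begin{equation}\label{poisson}
-\Delta P=\tr(\nabla v)^2=\partial_i\partial_j(v_iv_j),\qquad P|_\Sigma=0,\qquad P+gy=o(|X|).
\end{equation}
The Taylor coefficient is $a=-\partial_yP|_\Sigma$. We put $u=v\circ\Phi_\eta$ and $p=P\circ\Phi_\eta$.

\subsection{Main result}
\begin{nota}
For a function on an open set $O$, let
\[
\|f\|_k=\sup_Q\|f\|_{H^k(Q\cap O)},\qquad \|f\|_{k,\gamma}=\|\langle\cdot\rangle^{-\gamma}f\|_k,
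\]
where $Q$ runs over the unit cubes. The first norm defines $H^k_{ul}(O)$, and $\mathring H^k_{ul}$ is the closure of $C^\infty_b$ in this space. On $\xR^n$, one has $f\in\mathring H^k_{ul}$ if and only if the mollifications of $f$ converge to $f$ in $H^k_{ul}$, or equivalently translations act continuously on $f$. We set
\[
Z^k=H^k_{ul}(\xR^d)\times H^k_{ul}(\cD)^n,
\]
and define $\mathring Z^k$ likewise.
\end{nota}

Fix an integer $s>\frac n2+2$. For two- and three-dimensional fluids this means $s\ge4$. A \emph{state} is a pair $U=(\eta,u)\in Z^s$ with $\inf\partial_z\rho>0$ and $\cn v=0$. By Proposition \ref{pressure}, every state has exactly one pressure satisfying \eqref{poisson}. A \emph{solution} on $[0,T]$ is a family of states satisfying \eqref{euler} which is bounded in $Z^s$, Lipschitz in time with values in $Z^{s-1}$, and has $\partial_z\rho$ uniformly positive. Given $M>0$ and $c\in(0,1)$, we consider initial states $U^0=(\eta^0,u^0)$ such that
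\begin{enumerate}
\item[H1:] $\|U^0\|_s\le M$,
\item[H2:] $\partial_z\rho^0\ge c$,
\item[H3:] the Taylor coefficient satisfies $a^0\ge c$ on $\xR^d$.
\end{enumerate}
For irrotational data, H3 holds automatically with some $c>0$ (Lemma \ref{taylor}).

\begin{theo}\label{main}
There exist $T,C>0$, depending only on $M,c,s,d,g,\chi$, such that the following holds for initial states satisfying {\rm H1--H3}.

$(i)$ System \eqref{euler} has a unique solution $U$ on $[0,T]$ with $U(0)=U^0$. It satisfies $\|U(t)\|_s\le C$, $\partial_z\rho\ge c/2$ and $a\ge c/2$.

$(ii)$ For $0\le\gamma<1$, any two such solutions satisfy
\[
\sup_{[0,T]}\|U_1-U_2\|_{s-1,\gamma}\le C_\gamma\|U_1^0-U_2^0\|_{s-1,\gamma}.
\]

$(iii)$ If $U^0\in\mathring Z^s$, then $U\in C^0([0,T],\mathring Z^s)$. If moreover $U_j^0\to U^0$ in $Z^s$, then $\sup_{[0,T]}\|U_j-U\|_s\to0$.
\end{theo}

By $(ii)$, changing the datum outside a ball of radius $R$ changes the solution near the origin by $O(R^{-\gamma})$, for every $\gamma<1$.

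\begin{rema}
In $(iii)$ one cannot replace $\mathring Z^s$ by $Z^s$. Let $d=2$ and $V\in H^s_{ul}(\xR)\setminus\mathring H^s_{ul}(\xR)$. Then
\[
\eta=0,\qquad v_\eps=(V(x_2-\eps t),\eps,0),\qquad P=-gy
\]
solves \eqref{euler} with $a=g$. For $\eps\ne0$ this solution is not continuous in time in $Z^s$. As $\eps\to0$ the data converge in $Z^s$, while $\sup_{[0,T]}\|v_\eps-v_0\|_s$ does not tend to $0$.
\end{rema}

\begin{coro}\label{cor}
$(i)$ If a horizontal translation moves $U^0$ by at most $\eps$ in $Z^{s-1}$, it moves $U(t)$ by at most $C\eps$. Thus almost periodicity is preserved.

$(ii)$ Let $\Lambda:\xR^d\to\mathbf T^m$ be a continuous homomorphism with dense range. If $U^0=\mathbf U^0(\Lambda x,z)$ with $\mathbf U^0\in C_b^\infty$, then $U=\mathbf U(t,\Lambda x,z)$ with $\mathbf U$ Lipschitz. No Diophantine condition is needed.

$(iii)$ Let $U^0$ be a random state satisfying {\rm H1--H3} with deterministic constants. If it is stationary (resp.\ stationary and ergodic) under horizontal translations, so is the solution.
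\end{coro}

\begin{rema}
We do not reach the threshold $s>\frac n2+1$ known in the settings of \cite{ABZul,WZZZ,IPTT}. Unbounded data, such as Gaussian fields, are not covered.
\end{rema}

\subsection{On the proof}
The argument has four steps.
\begin{enumerate}
\item The non-hydrostatic pressure is split into two parts. The first comes from the deep fluid. As in \cite{Serfati}, the double divergence in \eqref{poisson} makes its gradient bounded, and a reflection makes it vanish at $z=0$. The second has its source in a slab and is controlled by the maximum principle.
\item We estimate the difference of two solutions on each unit cube. We use the good unknown of Alinhac \cite{Alinhac}, as was done for localized flows in \cite{MR,CL}. The pressure is the only nonlocal quantity, and all the estimates are uniform in the depth.
\item The datum is approximated by compactly supported data of large finite depth. To keep the Taylor sign in the transition region, we first switch off the velocity and only much farther out flatten the surface.
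\item The highest norms enter our estimates linearly. As in \cite{Nguyen,ABITZ}, this controls the high frequencies and upgrades the weak Lipschitz bound to strong continuity. We carry this out with the regularization of Bona--Smith \cite{BS}.
\end{enumerate}

\section{A review of uniformly local Sobolev spaces}
We work on $\xR^d$, $\xR^n$, a half-space, or a slab of width at least $1$. The Sobolev and Gagliardo--Nirenberg inequalities on unit cubes give two product rules. If $|\beta_0|+\dots+|\beta_r|\le m$, then
\begin{align}
\|\partial^{\beta_0}f_0\cdots\partial^{\beta_r}f_r\|_0&\le C\|f_0\|_m\prod_{i\ge1}\|f_i\|_\mu\qquad(\mu\ge m,\ \mu>\tfrac n2),\label{prod}\\
\|\partial^{\beta_0}f_0\cdots\partial^{\beta_r}f_r\|_0&\le C\sum_i\|f_i\|_m\prod_{j\ne i}\|f_j\|_{L^\infty}.\label{moser}
\end{align}
Consequently, if $F$ is smooth and $m\le s-1$, the map $\Theta\mapsto F(\Theta)$ is Lipschitz for $\|\cdot\|_m$ on bounded sets of $H^{s-1}_{ul}$. If $\Theta_*$ is constant, then for every $m$ we have $\|F(\Theta)-F(\Theta_*)\|_m\le C(\|\Theta\|_{L^\infty})\|\Theta-\Theta_*\|_m$. Note also that $H^s_{ul}\subset C_b^2$. Throughout, $\delta f$ stands for $f_1-f_2$.

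\begin{lemm}\label{chain}
Let $F$ be smooth, and let $\Theta_1,\Theta_2$ lie in a bounded set of $H^{s-1}_{ul}$. Suppose that $k\in\{s-1,s\}$, or that $k=s+1$ and $\Theta_2$ is constant. Then for $|\alpha|=k$,
\[
\|\partial^\alpha\delta F(\Theta)-F'(\Theta_1)\partial^\alpha\delta\Theta\|_0\le C\big(\|\delta\Theta\|_{k-1}+\|\nabla\Theta_2\|_{k-1}\|\delta\Theta\|_{s-2}\big).
\]
\end{lemm}
\begin{proof}
The product $F'(\Theta_1)\partial^\alpha\delta\Theta$ is defined in $H^{-1}_{loc}$, since its first factor is Lipschitz. By the chain rule, the left-hand side consists of $(F'(\Theta_1)-F'(\Theta_2))\partial^\alpha\Theta_2$, which accounts for the last term, and of differences of expressions
\[
F^{(r)}(\Theta)\,\partial^{\beta_1}\Theta\cdots\partial^{\beta_r}\Theta,\qquad r\ge2,\quad|\beta_i|\ge1,\quad\textstyle\sum|\beta_i|=k.
\]
Here at most $k-2$ derivatives are distributed over copies of $\nabla\Theta$. For $k\le s$ we expand the difference and apply \eqref{prod} with $m=\mu=s-2$. The factor carrying the difference is regarded as a derivative of $\nabla\delta\Theta$ if $k=s$, and of $\delta\Theta$ if $k=s-1$. For $k=s+1$ we apply \eqref{moser} to $\nabla\Theta_1=\nabla\delta\Theta$.
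\end{proof}

\begin{lemm}\label{compo}
Let $\eta,\eta'$ lie in a bounded set of $H^s_{ul}$ on which $\partial_z\rho$ is uniformly positive.

$(i)$ For $k\le s$, composition with $\Phi_\eta^{\pm1}$ is uniformly bounded on $H^k_{ul}(\xR^n)$, and between $H^k_{ul}(\Omega)$ and $H^k_{ul}(\cD)$.

$(ii)$ On $\xR^n$ we have $\|v\circ\Phi_{\eta'}-v\circ\Phi_\eta\|_k\le C\|v\|_{k+1}\|\eta'-\eta\|_k$ for $k=s-1,s$. If $v\in\mathring H^s_{ul}$, then $\eta\mapsto v\circ\Phi_\eta$ is continuous in $H^s_{ul}$.

$(iii)$ If $\eta\in\mathring H^s_{ul}(\xR^d)$ and $u\in\mathring H^s_{ul}(\xR^n)$, then $u\circ\Phi_\eta^{-1}\in\mathring H^s_{ul}$.
\end{lemm}
\begin{proof}
Part $(i)$ follows by induction from the chain rule and \eqref{prod}. The inequality in $(ii)$ follows from
\[
v\circ\Phi_{\eta'}-v\circ\Phi_\eta=\chi\,(\eta'-\eta)\int_0^1(\partial_yv)\circ\Phi_{\eta+\tau(\eta'-\eta)}\,d\tau,
\]
and the continuity follows by density and $(i)$. In $(iii)$, a derivative of $u\circ\Phi_\eta^{-1}$ of order at most $s$ has the form $G\circ\Phi_\eta^{-1}$, where $G\in H^0_{ul}$ depends continuously on $(\eta,u)\in H^s_{ul}\times H^s_{ul}$. So $G$, and hence $G\circ\Phi_\eta^{-1}$, is a limit in $H^0_{ul}$ of bounded Lipschitz functions. Translations therefore act continuously on it.
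\end{proof}

\section{Proof of Theorem \ref{main}}
For the approximation argument we allow a flat bottom. In this section
\[
\cD=\xR^d\times(-H,0),\qquad L+4\le H\le\infty.
\]
If $H<\infty$, states are required to satisfy $u_n=0$ at $z=-H$. The condition at infinity is then replaced by $\partial_yP=-g$ on the bottom, with $P$ bounded.

Write $u=(u',u_n)$, $J=\partial_z\rho$ and $N=(-\nabla_x\rho,1)$. Under $\Phi_\eta$ the Eulerian derivatives become
\[
\partial_i^\rho=\partial_i-J^{-1}(\partial_i\rho)\partial_z\quad(i=t,1,\dots,d),\qquad\partial_n^\rho=J^{-1}\partial_z,
\]
and the Laplacian becomes $\Delta^\rho=\nabla^\rho\cdot\nabla^\rho$. System \eqref{euler} reads
\begin{equation}\label{flat}
\begin{aligned}
&(\partial_t^\rho+u\cdot\nabla^\rho)u+\nabla^\rho p=-ge_n,\qquad\nabla^\rho\cdot u=0&&\text{in }\cD,\\
&\partial_t\eta=u\cdot N,\qquad p=0&&\text{at }z=0.
\end{aligned}
\end{equation}
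We have $\partial_t^\rho+u\cdot\nabla^\rho=\partial_t+b\cdot\nabla$, where $b=(u',J^{-1}(u\cdot N-\partial_t\rho))$ is Lipschitz in space and tangent to $\partial\cD$.

\begin{nota}
We compare two states or solutions $U_1,U_2$ at a level $k$, always in one of the cases
\begin{equation}\label{cases}
k\in\{s-1,s\},\qquad\text{or}\qquad k=s+1\ \text{ and }\ U_2=0.
\end{equation}
Here $0$ is the fluid at rest, with $p=-gz$. We write $A\les B$ if $A\le CB$, where $C$ depends on upper bounds for $\|U_j\|_s$ and $1/J_j$, and from \S\ref{sec:good} on also for $1/a_1$. These constants never depend on $H$. Time intervals have length at most $1$.
\end{nota}

\subsection{The pressure}
We use the Phragm\'en--Lindel\"of principle in the following form. On an open subset of a half-space, a subharmonic function which is nonpositive on the boundary and whose positive part is $o(|X|)$ is nonpositive. When $H<\infty$ we apply it after even reflection across the bottom. In particular, a state has at most one pressure.

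We also use local elliptic regularity. Suppose that
\begin{equation}\label{bc}
\phi|_{z=0}=0,\qquad\partial_z\phi|_{z=-H}=0\quad(\text{if }H<\infty).
\end{equation}
If $Q$ is a unit cube and $Q'$ its double, both intersected with $\cD$, then
\begin{equation}\label{ell}
\|\nabla\phi\|_{H^{k-1}(Q)}\les\|\Delta^\rho\phi\|_{H^{k-2}(Q')}+\|\nabla\phi\|_{L^2(Q')},\qquad2\le k\le s.
\end{equation}
This is the usual $H^2$ estimate applied to horizontal derivatives, the remaining $z$-derivatives being read off from the equation. The commutators are controlled by \eqref{prod}, since the leading coefficients of $\Delta^\rho$ are in $H^{s-1}_{ul}$ and the first-order ones in $H^{s-2}_{ul}$. For $k=s+1$, \eqref{moser} gives the same estimate with the additional term $\|\eta\|_{s+1}\|\nabla\phi\|_{L^\infty}$. By Caccioppoli's inequality, the last term of \eqref{ell} may be replaced by the oscillation of $\phi$ on $Q'$.

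\begin{lemm}\label{slab}
Let $f$ be bounded and vanish for $z<-L-2$. Then $-\Delta^\rho\phi=f$ has a unique bounded solution satisfying \eqref{bc}, and
\[
\|\langle\cdot\rangle^{-\gamma}\phi\|_{L^\infty}\les\sup_Q\|\langle\cdot\rangle^{-\gamma}f\|_{L^n(Q\cap\cD)}
\]
for $\gamma=0$. If $H=\infty$, this holds for each $\gamma\in[0,1)$.
\end{lemm}
\begin{proof}
Normalize the right-hand side to be $1$, return to the Eulerian variables, and extend $f$ by zero. Let $E$ be the fundamental solution of $-\Delta$, smoothly cut off to the unit ball. Then $E\in L^{n/(n-1)}$ and $-\Delta(E*f)=f-\kappa*f$ with $\kappa\in C_0^\infty$. Both $E*f$ and $\kappa*f$ are $O(\langle x\rangle^\gamma)$, and they are supported in $-L-3\le y\le Y$, where $Y=\|\eta\|_{L^\infty}+L+3$. It remains to solve for $\phi-E*f$, whose source is $\kappa*f$ and whose Dirichlet datum is $-E*f$.

Let $\mathcal G$ be the Green function of $\{y<Y\}$ and set
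\[
B_\gamma(X)=\int_{|y'|<Y}\mathcal G(X,X')\langle x'\rangle^\gamma\,dX'.
\]
For $|y'|<Y$ and $|X-X'|\ge1$ we have $\mathcal G\les\langle y\rangle(\langle y\rangle+|x-x'|)^{-d-1}$. Since $\gamma<1$, it follows that $B_\gamma\les\langle X\rangle^\gamma$. Moreover $-\Delta B_\gamma=\langle x\rangle^\gamma\mathbf 1_{|y|<Y}$, and $B_\gamma\gtrsim\langle x\rangle^\gamma$ on $\Sigma$. The function $B_0$ is a concave nonincreasing function of $y$, so its even reflection across the bottom is superharmonic too. A multiple of $B_\gamma$ is thus a barrier. Perron's method with $B_0$ gives existence, and the maximum principle gives uniqueness and the estimate.
\end{proof}

\begin{prop}\label{pressure}
Every state has a pressure, and
\begin{equation}\label{plog}
|p+gz|\les\log(2+|z|),\qquad\|\nabla p\|_{s-1}\les1.
\end{equation}
In the cases \eqref{cases},
\begin{equation}\label{pdiff}
\|\nabla\delta p\|_{k-1}\les\|\delta U\|_k.
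\end{equation}
If $H=\infty$ and $0\le\gamma<1$, then also $\|\nabla\delta p\|_{s-2,\gamma}\les\|\delta U\|_{s-1,\gamma}$.
\end{prop}
\begin{proof}
{\it Step 1: the deep part.} Let $\psi(z)$ be smooth, equal to $1$ for $z\le-L-2$ and to $0$ for $z\ge-L-1$. On its support $u=v$ is divergence free. Set $W=\psi\,u\otimes u$ and
\begin{equation}\label{defh}
h=\partial_i\partial_jW_{ij}=\psi\tr(\nabla u)^2+2\psi'\,u\cdot\nabla u_n+\psi''u_n^2.
\end{equation}
If $H<\infty$, reflect $u$ across the bottom as a vector field. Since $u_n=0$ there, the result is Lipschitz and divergence free, and \eqref{defh} remains true across the bottom. By successive reflections we extend $W$ to $\xR^n$ so that $h=\partial_i\partial_jW_{ij}$ is odd about $z=0$ and, if $H<\infty$, even about $z=-H$. The suprema of $|W|$ and $|h|$ are unchanged.

Let $(\Delta_l)_{l\in\mathbf Z}$ be a radial homogeneous Littlewood--Paley decomposition on $\xR^n$, and put $\pi_l=(-\Delta)^{-1}\Delta_lh$. For $r=0,1$,
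\begin{equation}\label{LP}
\|\nabla^r\pi_l\|_{L^\infty}\le C2^{rl}\min\big(\|W\|_{L^\infty},2^{-2l}\|h\|_{L^\infty}\big).
\end{equation}
Each $\pi_l$ vanishes at $z=0$, so $|\pi_l|\le C\min(1,2^l|z|)\|W\|_{L^\infty}$. Hence $\pi=\sum_l\pi_l$ converges in $C^1_{loc}$ and satisfies \eqref{bc}, and
\begin{equation}\label{pi}
|\nabla\pi|+\frac{|\pi|}{\log(2+|z|)}\le C\big(\|W\|_{L^\infty}+\|h\|_{L^\infty}\big).
\end{equation}
The part of $h$ with frequencies below $2^l$ is $O(2^{2l})$, so $-\Delta\pi=h$. In particular $\pi$ is harmonic for $|z|<L+1$, and \eqref{pi} also bounds $\nabla^2\pi$ for $|z|\le L$.

{\it Step 2: the remainder.} We look for $p=-gz+\pi+\phi$. Then $\phi$ must satisfy \eqref{bc} and
\[
-\Delta^\rho\phi=\tr(\nabla^\rho u)^2-h+(\Delta^\rho-\Delta)(\pi-gz).
\]
The right-hand side is bounded and vanishes for $z<-L-2$. Lemma \ref{slab} provides $\phi$ with $|\phi|\les1$. This proves the first bound in \eqref{plog}. It also bounds the oscillation of $p$ on cubes of side $2$, and \eqref{ell} applied to $p+gz$ gives the second bound.

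{\it Step 3: differences.} The function $\delta p$ satisfies \eqref{bc} and
\[
-\Delta^{\rho_1}\delta p=G:=\delta\tr(\nabla^\rho u)^2+(\Delta^{\rho_1}-\Delta^{\rho_2})p_2.
\]
The product rules and \eqref{plog} give $\|G\|_{k-2}\les\|\delta U\|_k$. By linearity, \eqref{pi} gives $|\nabla\delta\pi|\les\|\delta u\|_{W^{1,\infty}}\les\|\delta U\|_{s-1}$. Next,
\[
-\Delta^{\rho_1}\delta\phi=G-\delta h+(\Delta^{\rho_1}-\Delta)\delta\pi
\]
vanishes for $z<-L-2$. Since $H^{s-3}\subset L^n$ on cubes, Lemma \ref{slab} gives $|\delta\phi|\les\|\delta U\|_{s-1}$. The same bound follows for the local oscillation of $\delta p$, and \eqref{ell} yields \eqref{pdiff}.

For the weighted estimate, put $D=\|\delta U\|_{s-1,\gamma}$. Then $\|G\|_{s-3,\gamma}\les D$ and $|\delta W|+|\delta h|\les\langle\cdot\rangle^\gamma D$. The kernels in \eqref{LP} are Schwartz functions at scale $2^{-l}$, so
\[
|\nabla\delta\pi_l|\les\min(2^{(1-\gamma)l},2^{-l})\langle\cdot\rangle^\gamma D.
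\]
This is summable. We conclude as before with the weighted form of Lemma \ref{slab}.
\end{proof}

\begin{lemm}\label{taylor}
$(i)$ If $H=\infty$ and $v$ is irrotational, in particular if $v=0$, then $a\gtrsim1$.

$(ii)$ Let $U_j$ be states with depths $H_j\to\infty$, bounded in $Z^s$ and with $J_j$ uniformly positive. If $U_j\to U$ locally uniformly, then $U$ is a state of infinite depth, and $p_j$ converges to its pressure in $C^1_{loc}(\overline\cD)$.
\end{lemm}
\begin{proof}
$(i)$ Here $-\Delta P=|\nabla v|^2\ge0$. The maximum principle gives $P+gy\ge-g\|\eta\|_{L^\infty}$, and then $P\ge0$. Thus $P\ge g$ on the plane $y=-\|\eta\|_{L^\infty}-1$. Between this plane and $\Sigma$, the function $P$ dominates the bounded harmonic function with boundary values $g$ and $0$. Since $\eta\in C_b^2$, Harnack's inequality and Hopf's lemma give a uniform lower bound for $a$.

$(ii)$ By \eqref{plog} the sequence $p_j$ is precompact in $C^2_{loc}$, and each limit satisfies the logarithmic bound. It therefore solves \eqref{poisson} for $U$, and is identified by uniqueness.
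\end{proof}

\subsection{The system for the good unknowns}\label{sec:good}
Let $U_1,U_2$ be solutions of the same depth, with $\inf a_1>0$. Let $k$ be as in \eqref{cases}, and assume that $U_1$ is bounded in $Z^k$ and $U_2$ in $Z^{k+1}$. Quantities without an index refer to $U_1$. We set
\[
\cR=\|\delta U\|_k+\|U_2\|_{k+1}\|\delta U\|_{s-1}.
\]
Let $\Theta=(\partial_t\rho,\nabla\rho,u,\nabla u,\nabla p)$, where $\partial_t\rho=\chi\,(u\cdot N)|_{z=0}$. By Proposition \ref{pressure} and the trace inequality,
\begin{equation}\label{Theta}
\|\Theta_j\|_{s-1}\les1,\qquad\|\delta\Theta\|_{k-1}\les\|\delta U\|_k,\qquad\|\nabla\Theta_2\|_{k-1}\les\|U_2\|_{k+1}.
\end{equation}
The interior equations \eqref{flat} have the form $\partial_tu=F_1(\Theta)$, $F_2(\Theta)=0$, with $F_1,F_2$ smooth for $J>0$. Together with the equation for $\eta$, this gives
\begin{equation}\label{dt}
\|\partial_t\delta U\|_{k-1}\les\|\delta U\|_k,\qquad\|\partial_tU\|_{s-1}\les1.
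\end{equation}
Applying \eqref{pdiff} at level $s-1$ to the states $U(t)$ and $U(t')$, we see that $\nabla p$ is Lipschitz in time. Hence $a$, $J$ and $\partial_n^\rho u$ are Lipschitz in space and time, with constants $\les1$.

For a horizontal derivative $\partial_x^\alpha$ of order $k$, define
\[
\zeta_\alpha=\partial_x^\alpha\delta\eta,\qquad w_\alpha=\partial_x^\alpha\delta u-\chi\zeta_\alpha\,\partial_n^\rho u,\qquad q_\alpha=\partial_x^\alpha\delta p-\chi\zeta_\alpha\,\partial_n^\rho p.
\]
We omit $\alpha$ when it is fixed. All three functions are $\les\|\delta U\|_k$ in $H^0_{ul}$.

\begin{lemm}\label{good}
We have
\begin{equation}\label{lin}
\begin{aligned}
&(\partial_t+b\cdot\nabla)w+\nabla^\rho q=f_1,\qquad\nabla^\rho\cdot w=f_2&&\text{in }\cD,\\
&(\partial_t+u'\cdot\nabla_x)\zeta-w\cdot N=f_3,\qquad q=a\zeta&&\text{at }z=0,
\end{aligned}
\end{equation}
and $w_n=0$ on the bottom, where $\|(f_1,f_2,f_3)\|_0\les\cR$.
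\end{lemm}
\begin{proof}
Apply $\partial_x^\alpha$ to the difference of the equations \eqref{flat}. By Lemma \ref{chain} and \eqref{Theta}, the triple $(\dot\rho,\dot u,\dot p)=\partial_x^\alpha\delta(\rho,u,p)$ solves the interior equations linearized at $U_1$, up to errors $O(\cR)$ in $H^0_{ul}$. For $i=t,1,\dots,n$, the linearization of $\partial_i^\rho f$ is
\[
\partial_i^\rho\dot f-(\partial_i^\rho\dot\rho)\,\partial_n^\rho f=\partial_i^\rho(\dot f-\dot\rho\,\partial_n^\rho f)+\dot\rho\,\partial_i^\rho\partial_n^\rho f.
\]
We use this for $f=u$ and every $i$, and for $f=p$ and $i\ne t$. In these cases $\partial_i^\rho\partial_n^\rho f$ is bounded. As $\dot\rho=\chi\zeta$, the last term is $O(\cR)$. So is the remaining term $\dot u\cdot\nabla^\rho u$. This proves the first line of \eqref{lin}.

Lemma \ref{chain} on $\xR^d$, applied to $(u|_{z=0},\nabla_x\eta)$, gives
\[
\partial_t\zeta=\dot u\cdot N-u'\cdot\nabla_x\zeta+O(\cR),
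\]
and $\dot u=w+\zeta\,\partial_n^\rho u$ at $z=0$. Finally $\delta p=0$ at $z=0$, while $\delta u_n$ and $\chi$ vanish on the bottom. This gives the two boundary conditions.
\end{proof}

Let $\omega_{ij}=\partial_i^\rho u_j-\partial_j^\rho u_i$ be the vorticity, and set
\[
\cN=\|\delta U\|_{k-1}+\|\delta\omega\|_{k-1}+\sum_{|\alpha|=k}\big(\|w_\alpha\|_0+\|\zeta_\alpha\|_0\big).
\]

\begin{prop}\label{energy}
We have
\[
\cN(t)^2\le C_1\cN(0)^2+C_2\int_0^t\cR^2\,d\tau,
\]
where $C_2\les1$, and $C_1$ depends only on upper bounds for $a,J$ at time $0$ and lower bounds for them at time $t$.
\end{prop}
\begin{proof}
{\it Step 1: the good unknowns.} Let $\theta$ be any translate of a fixed cutoff equal to $1$ on a unit cube, and put
\[
e=\int_\cD\theta^2|w|^2J\,dx\,dz+\int_{z=0}\theta^2a\zeta^2\,dx.
\]
We first compute formally. The divergence theorem in $\Omega$ gives
\[
\int_\cD\theta^2w\cdot\nabla^\rho q\,J=\int_{z=0}\theta^2q\,w\cdot N-\int_\cD q\,\nabla^\rho\cdot(\theta^2w)\,J.
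\]
The last integral is $O(\cR^2)$, since $q$, $w$ and $f_2$ are $O(\cR)$ in $H^0_{ul}$. In $de/dt$ the boundary integral appears with the factor $-2$. Since $q=a\zeta$, it cancels the term $2\int\theta^2a\zeta\,w\cdot N$ which comes from the equation for $\zeta$. The transport terms are integrated by parts, using that $b$ is Lipschitz and tangent to $\partial\cD$ and that $a,J$ are Lipschitz. Hence
\begin{equation}\label{loc}
e(t)-e(0)\les\int_0^t\cR^2\,d\tau.
\end{equation}

To justify this, apply to \eqref{lin} a mollifier $S_\eps$ in $x$ with compactly supported kernel. The first spatial derivatives of $w$ and $q$ belong locally to $L^2_zH^{-1}_x$, while $w|_{z=0}$ and $\nabla_x\zeta$ belong to $H^{-1}_{loc}$. By Friedrichs' lemma, the commutator of $S_\eps$ with a Lipschitz function is uniformly bounded, and tends strongly to $0$, from $H^{-1}_{loc}$ to $L^2_{loc}$ and from $L^2_{loc}$ to $H^1_{loc}$. So the mollified functions solve the three differential equations with additional errors tending to $0$ in $L^2_{loc}$. The relation $q=a\zeta$ leaves the additional term
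\[
\int_{z=0}\theta^2([S_\eps,a]\zeta)\,N\cdot S_\eps w\,dx,
\]
which tends to $0$ by the duality of $H^1$ and $H^{-1}$. Dominated convergence in time gives \eqref{loc}.

{\it Step 2: the vorticity.} Each solution satisfies $(\partial_t+b\cdot\nabla)\omega=\mathcal Q(\nabla^\rho u)$ with $\mathcal Q$ quadratic. Thus for $|\beta|\le k-1$,
\[
(\partial_t+b\cdot\nabla)\partial^\beta\delta\omega=\partial^\beta\big(\delta\mathcal Q-\delta b\cdot\nabla\omega_2\big)-[\partial^\beta,b]\cdot\nabla\delta\omega.
\]
Both $b$ and $\mathcal Q$ are smooth functions of $\Theta$. By \eqref{Theta} and \eqref{moser}, the first term on the right is bounded in $H^0_{ul}$ by a multiple of
\[
\|\delta U\|_k+\|\delta b\|_{k-1}\|\nabla\omega_2\|_{L^\infty}+\|\delta b\|_{L^\infty}\|\omega_2\|_k\les\cR.
\]
The commutator is $\les\|\delta U\|_k$. For $k=s-1$ this is \eqref{prod} applied to $\nabla b$ and $\delta\omega$. For $k=s$ it is \eqref{prod} applied to $\nabla b$ and $\nabla\delta\omega$. For $k=s+1$ it is \eqref{moser}. The $L^2$ identity for transport by a Lipschitz field tangent to the boundary now gives \eqref{loc} for $\int\theta^2|\partial^\beta\delta\omega|^2$.

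We take the supremum over $\theta$, and use \eqref{dt} for $\|\delta U\|_{k-1}$.
\end{proof}

\subsection{Back to the original unknowns}
\begin{lemm}\label{coer}
We have $\cN\les\|\delta U\|_k\les\cN$. If $U_2=0$, the constants depend only on $\|U_1\|_{W^{2,\infty}}$ and $\inf J$.
\end{lemm}
\begin{proof}
The first inequality follows from the product rules. For the second, the definitions give
\[
\|\delta\eta\|_k+\sum_{|\alpha|=k}\|\partial_x^\alpha\delta u\|_0\les\cN.
\]
The equation $\nabla^\rho\cdot u=0$ expresses $N\cdot\partial_zu$ through $\nabla_xu$. The definition of $\omega$ expresses $N\wedge\partial_zu$ through $\nabla_xu$ and $\omega$. So $\partial_zu=A(\nabla\rho)\Upsilon$, where $\Upsilon=(\nabla_xu,\omega)$ and $A$ is a smooth matrix. For $|\beta|=k-1$ this gives
\[
\partial^\beta\partial_z\delta u=A_1\partial^\beta\delta\Upsilon+[\partial^\beta,A_1]\delta\Upsilon+\partial^\beta(\delta A\,\Upsilon_2).
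\]
The last two terms are $\les\|\delta\Upsilon\|_{k-2}+\|\delta\eta\|_k\les\cN$ in $H^0_{ul}$. For $k\le s$ this follows from \eqref{prod}. For $U_2=0$ it follows from \eqref{moser}, with the stated dependence of the constant. Therefore
\[
\|\partial^\beta\partial_z\delta u\|_0\les\|\partial^\beta\nabla_x\delta u\|_0+\cN,
\]
and we conclude by induction on the number of $z$-derivatives.
\end{proof}

We combine Proposition \ref{energy} and Lemma \ref{coer} with Gronwall's lemma. Taking successively $k=s-1$, $k=s+1$ and $k=s$, we obtain, under the regularity assumptions of \S\ref{sec:good},
\begin{align}
\|\delta U(t)\|_{s-1}&\les\|\delta U(0)\|_{s-1},\label{weak}\\
\|U_1(t)\|_{s+1}&\les\|U_1(0)\|_{s+1},\label{tame}\\
\|\delta U(t)\|_s&\les\|\delta U(0)\|_s+\|\delta U(0)\|_{s-1}\sup_{[0,t]}\|U_2\|_{s+1}.\label{strong}
\end{align}

\begin{rema}\label{local}
Apart from Proposition \ref{pressure}, each inequality used above is proved cube by cube. It bounds a norm on $Q$ by norms of $\delta\eta$, $\delta u$ and $\nabla\delta p$ within a fixed distance of $Q$. If $k=s-1$ or $U_2=0$, it is linear in these norms, with a constant $\les1$. In these cases the supremum over cubes may be replaced by a supremum with weight $\langle\cdot\rangle^{-\gamma}$, or by an $\ell^2$ sum over a lattice of cubes, whenever \eqref{pdiff} holds in the corresponding norm.
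\end{rema}

\begin{prop}\label{apriori}
There exist $T_0(M,c)>0$ and $C_0(M,c)\ge M$, independent of $H$, with the following property. Every solution on an interval $[0,T]\subset[0,T_0]$ whose datum satisfies {\rm H1--H3} obeys
\begin{equation}\label{bounds}
\|U(t)\|_s\le C_0,\qquad J\ge c/2,\qquad a\ge c/2.
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $\|U\|_s\le M'$ on $[0,t]$. As long as $J\ge c/2$, the Lipschitz constants in time of $J$, $a$ and of $U$ in $Z^{s-1}$ depend only on $M'$ and $c$. By interpolation there is $\tau=\tau(M',M,c)>0$ such that, if $t\le\tau$, then on $[0,t]$
\[
J\ge c/2,\qquad a\ge c/2,\qquad\|U-U^0\|_{W^{2,\infty}}\le1.
\]
Apply Proposition \ref{energy} and Lemma \ref{coer} with $k=s$ and $U_2=0$, and decrease $\tau$ so that $C_2\tau M'^2\le1$. We obtain \eqref{bounds} on $[0,t]$, with $C_0=C_0(M,c)$ independent of $M'$.

Now choose $M'=C_0(C_0(M,c),c/2)$ and $T_0=\tau(M',M,c)$. The set of $t\le T$ such that \eqref{bounds} holds on $[0,t]$ is closed, by weak lower semicontinuity. Suppose that $t<T$ belongs to it. The solution has some finite bound in $Z^s$, so the first part of the proof, started at time $t$, shows that $\|U\|_s\le M'$ slightly beyond $t$. Started at time $0$, it then gives \eqref{bounds} slightly beyond $t$. So the set is all of $[0,T]$.
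\end{proof}

\subsection{Construction of the solution}
We need one existence result for localized data. It is contained in \cite{WZZZ}, where all Sobolev exponents greater than $\frac n2+1$ are allowed. The depth can be normalized by scaling.

\begin{theo}[\cite{WZZZ}]\label{known}
Let $H<\infty$, $\eta^0\in H^s(\xR^d)$ and $\inf\eta^0>-H$. Let $v^0\in H^s(\{-H<y<\eta^0\})$ be divergence free and tangent to the bottom, and assume that $\inf a^0>0$. Then the free surface Euler equations with gravity have a solution on some interval $[0,T']$, $T'>0$, with $\eta$ and $v$ bounded in $H^s$.
\end{theo}

\begin{lemm}\label{finite}
If $H<\infty$ and a state $U^0\in H^s\times H^s$ satisfies {\rm H1--H3}, then a solution exists on $[0,T_0(M,c)]$.
\end{lemm}
\begin{proof}
Consider a solution on $[0,T^*)$, $T^*\le T_0$, which is bounded in $H^s\times H^s$ on compact subintervals. It satisfies \eqref{bounds}, and it is unique by \eqref{weak}. Take $U_2=0$ in Step 3 of Proposition \ref{pressure}. Summing the product estimates over cubes gives $\|G\|_{H^{s-2}}\les\|U\|_{H^s}$. By Poincar\'e's inequality, the problem $-\Delta^\rho\phi=G$ with \eqref{bc} has a variational solution, and by \eqref{ell} it satisfies $\|\phi\|_{H^s}\le C_H\|U\|_{H^s}$. This solution is bounded, so it equals $p+gz$.

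Remark \ref{local} now gives $\|U(t)\|_{H^s}\le C_H'\|U^0\|_{H^s}$ on $[0,T^*)$. Hence $U(t)$ has a limit in $Z^{s-1}$ as $t\to T^*$. This limit lies in $H^s\times H^s$ and satisfies \eqref{bounds}. Theorem \ref{known} continues the solution past $T^*$.
\end{proof}

\begin{lemm}\label{trunc}
Let $U^0$ be a state of infinite depth satisfying {\rm H1--H3}. For large $R$ there are compactly supported states $U_R$ of depth $R^2$ which converge to $U^0$ locally uniformly and satisfy {\rm H1--H3} with constants $M_1,c_1$ depending only on $M,c$.
\end{lemm}
\begin{proof}
{\it Step 1: the cutoff.} Let $\theta\in C_0^\infty(\xR^n)$ take values in $[0,1]$ and equal $1$ on the unit ball. Put $\theta_R=\theta(\cdot/R)$ and $f_R=v^0\cdot\nabla\theta_R$, so that $\|f_R\|_s\les1/R$. Let
\[
K(X)=\kappa\Big(\frac X{|X|}\Big)\frac X{|X|^n},
\]
where $\kappa$ is smooth on the sphere, has integral $1$, and is supported in the cone $y>(1+\|\nabla\eta^0\|_{L^\infty})|x|$. The divergence of $K$ is the Dirac mass. At points of $\Omega$, the convolution $r_R=-K*f_R$ uses only values of $f_R$ in $\Omega$. So $\theta_Rv^0+r_R$ is divergence free in $\Omega$.

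Since $\Omega$ is bounded from above, $r_R$ vanishes on $\Omega$ outside a ball of radius $CR$. Also
\[
|r_R|\les R^{-1}\int_{|X|\le CR}|K|\les1.
\]
Now split $K=\theta K+(1-\theta)K$. The first part is integrable, and the derivatives of the second are $O(\langle X\rangle^{-n})$. Hence
\[
\|\nabla r_R\|_{s-1}\les R^{-1}\log R.
\]
Add to $r_R$ a field $\Xi_R(\cdot/R)$, with $\Xi_R$ divergence free and bounded in $C_0^\infty$, so that the sum vanishes at a fixed point of $\Omega$. The preceding properties are retained, and now $r_R\to0$ locally. We define
\[
v_R=\theta_Rv^0+r_R,\qquad\eta_R(x)=\theta(x/R^2,0)\,\eta^0(x).
\]
For large $R$, the field $v_R$ is supported where $\eta_R=\eta^0$ and away from the bottom, and we extend it by zero. The resulting states satisfy H1 and H2 uniformly.

{\it Step 2: the Taylor sign.} Let $a_R$ be the Taylor coefficient of $U_R$. Take any sequence $R\to\infty$ and any points $x_R\in\xR^d$. Translate horizontally by $x_R$, and pass to a subsequence along which the translates of $U_R$ and of $U^0$ converge locally. Call $(\bar\eta,\bar v)$ the limit of the latter. By Lemma \ref{taylor} $(ii)$, its Taylor coefficient $\bar a$ is at least $c$.

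If $|x_R|\le R^{3/2}$ along a further subsequence, the translates of $U_R$ converge to $(\bar\eta,\lambda\bar v+v_*)$, with $\lambda\in[0,1]$ and $v_*$ constant. By uniqueness in \eqref{poisson}, the Taylor coefficient of this state is
\[
\lambda^2\bar a+(1-\lambda^2)a_*,
\]
where $a_*$ is the Taylor coefficient of $(\bar\eta,0)$. Otherwise the limit state has zero velocity. By Lemma \ref{taylor} $(i)$, in both cases the limiting coefficient is at least some $2c_1>0$ depending only on $M,c$. By Lemma \ref{taylor} $(ii)$, $a_R(x_R)$ converges to its value at $0$. The points $x_R$ were arbitrary, so $\inf a_R\ge c_1$ for large $R$.
\end{proof}

By Lemma \ref{finite} and Proposition \ref{apriori}, the data $U_R$ generate solutions on $[0,T_0(M_1,c_1)]$ which obey \eqref{bounds} and \eqref{dt} uniformly. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^0_tC^2_{loc}$. The pressures converge at each time by Lemma \ref{taylor} $(ii)$. The limit is a solution of infinite depth with datum $U^0$.

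After decreasing $T$, Proposition \ref{apriori} gives the bounds stated in $(i)$. Uniqueness follows from \eqref{weak}, which requires the Taylor sign for only one of the two solutions. Part $(ii)$ follows from Remark \ref{local} and the weighted estimate of Proposition \ref{pressure}.

We also record that additional regularity persists. If $U^0\in Z^{s+1}$, apply $(i)$ with $s+1$ in place of $s$. By uniqueness the resulting solution is $U$. By \eqref{tame} and \eqref{bounds} we can repeat this with a fixed time step. Thus
\begin{equation}\label{persist}
\sup_{[0,T]}\|U\|_{s+1}\les\|U^0\|_{s+1}.
\end{equation}

\subsection{End of the proof}
\begin{lemm}\label{regul}
Let $U^0\in\mathring Z^s$ be a state of infinite depth. There are states $U^0_\eps\in Z^{s+1}$ such that, as $\eps\to0$,
\[
\|U_\eps^0-U^0\|_s=o(1),\qquad\|U^0_\eps-U^0\|_{s-1}=o(\eps),\qquad\|U_\eps^0\|_{s+1}=O(\eps^{-1}).
\]
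\end{lemm}
\begin{proof}
Extend $u^0$ to an element of $\mathring H^s_{ul}(\xR^n)$ by a higher order reflection. By Lemma \ref{compo}, $v=u^0\circ\Phi_{\eta^0}^{-1}$ belongs to $\mathring H^s_{ul}$. Choose $\varphi\in C_0^\infty$ with integral $1$ and vanishing first moments, supported in $\{y>1+\|\nabla\eta^0\|_{L^\infty}|x|\}$. Then $v_\eps=\eps^{-n}\varphi(\cdot/\eps)*v$ is divergence free in $\{y<\eta^0+\eps\}$. Let $\eta_\eps$ be the mollification of $\eta^0$ by an even kernel. Since $|\eta_\eps-\eta^0|=O(\eps^2)$, the pair $U^0_\eps=(\eta_\eps,u_\eps)$ with $u_\eps=v_\eps\circ\Phi_{\eta_\eps}$ is a state for small $\eps$.

The three estimates hold for $v_\eps$ and for $\eta_\eps$. The second one follows from the continuity of translations and the identity
\[
v_\eps-v=-\eps\int_0^1\!\!\int\varphi(X)\,X\cdot\big(\nabla v(\cdot-\tau\eps X)-\nabla v\big)\,dX\,d\tau.
\]
Writing
\[
u_\eps-u^0=(v_\eps-v)\circ\Phi_{\eta_\eps}+\big(v\circ\Phi_{\eta_\eps}-v\circ\Phi_{\eta^0}\big)
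\]
and using Lemma \ref{compo}, we get the first two estimates for $u_\eps$. The third follows from \eqref{moser} and $Du_\eps=(Dv_\eps\circ\Phi_{\eta_\eps})D\Phi_{\eta_\eps}$.
\end{proof}

We now prove $(iii)$. Decrease $T$ so that $(i)$ also applies with the constants $(2M,c/2)$. By \eqref{pdiff}, the data $U^0_\eps$ satisfy H1--H3 with these constants for small $\eps$. Let $U_\eps$ be the corresponding solutions. If $U'$ is any solution whose datum satisfies H1--H3, then \eqref{strong} and \eqref{persist} give
\begin{equation}\label{final}
\sup_{[0,T]}\|U'-U_\eps\|_s\le C\|U'(0)-U^0_\eps\|_s+C\eps^{-1}\|U'(0)-U^0_\eps\|_{s-1},
\end{equation}
with $C$ independent of $\eps$ and $U'$.

For $U'=U$, call the right-hand side $\nu(\eps)$. By Lemma \ref{regul}, $\nu(\eps)\to0$. Each $U_\eps$ takes values in $Z^{s+1}\subset\mathring Z^s$ and is Lipschitz in time in $Z^s$. Hence the uniform limit $U$ belongs to $C^0([0,T],\mathring Z^s)$. Next take $U'=U_j$ in \eqref{final} and let $j\to\infty$ with $\eps$ fixed. We obtain
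\[
\limsup_{j\to\infty}\,\sup_{[0,T]}\|U_j-U\|_s\le2\nu(\eps).
\]
Letting $\eps\to0$ finishes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
By uniqueness, the solution map commutes with horizontal translations. So $(i)$ is Theorem \ref{main} $(ii)$ with $\gamma=0$. In $(ii)$, the same estimate applied to two translates gives
\[
|U(t,x,z)-U(t,x',z)|\le C\operatorname{dist}(\Lambda x,\Lambda x').
\]
This defines a Lipschitz function on the range of $\Lambda$, which extends to $\mathbf T^m$ by density.

For $(iii)$, note that on bounded sets of $Z^s$, locally uniform convergence is equivalent to convergence in $\|\cdot\|_{s-1,1/2}$. By Theorem \ref{main} $(ii)$ the solution map is continuous for this topology, hence measurable. A measurable map commuting with translations preserves stationarity and ergodicity.
\end{proof}

\end{document}
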